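\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Pone}{\operatorname{Proj}^{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qin}{\ensuremath{\mathrm{(Q)}^{\sim}_{\mathrm{in}}}}
\newcommand{\Qout}{\ensuremath{\mathrm{(Q)}^{\sim}_{\mathrm{out}}}}
\newcommand{\wQin}{\ensuremath{\mathrm{(wQ)}^{\sim}_{\mathrm{in}}}}
\newcommand{\wQout}{\ensuremath{\mathrm{(wQ)}^{\sim}_{\mathrm{out}}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A direct approach to weighted PLB-spaces\\ of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
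Wegner found conditions on a double sequence of weights that govern the vanishing of $\Pone$, the ultrabornologicity and the barrelledness of the associated PLB-spaces of holomorphic functions. We give a shorter and more elementary proof of his theorem. Necessity follows by writing down one barrel, and sufficiency by solving the equations which define $\Pone$ explicitly. The same argument characterizes the vanishing of $\Pone$ under o-growth conditions.
\end{abstract}

\section{Introduction}

This note concerns the weighted PLB-spaces $AH(G)$ and $(AH)_0(G)$. They are countable projective limits of countable inductive limits of Banach spaces of holomorphic functions, defined by O- and o-growth conditions with respect to a double sequence $\A$ of weights. Vogt \cite{V89} related the locally convex properties of the analogous sequence spaces to the derived functor $\Pone$ and to inequalities between the weights. Agethen, Bierstedt, Bonet \cite{ABB} did so for continuous functions, and Wegner \cite{W} for holomorphic functions. For weights on the unit disc $\D$ taken from a set of class $\mathcal W$, the main result of \cite{W} is the chain
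\begin{align*}
\Qout\;\Rightarrow\;\Pone\A H=0\;&\Rightarrow\;AH(\D)\text{ is ultrabornological}\\
&\Rightarrow\;AH(\D)\text{ is barrelled}\;\Rightarrow\;\wQin,
\end{align*}
see \cite[3.5 and 4.1]{W}. Its last three implications hold on balanced domains, for both types of growth. Under a further condition $(\Sigma)^\sim$ the chain becomes an equivalence \cite[6.2]{W}.

\smallskip
In \cite{W}, necessity is derived from a dual estimate for reduced spectra \cite[3.3.6]{Wen}. That argument covers o-growth only, so barrelledness is first transferred from $AH(G)$ to $(AH)_0(G)$ by two lemmas and a further result of Vogt. Sufficiency rests on the criterion of Braun, Vogt \cite{BV} and Frerick, Wengenroth \cite{FW}, which is verified by the decomposition method of Bierstedt, Bonet \cite{BB03} and a compactness argument. For o-growth there is a separate proof of barrelledness through spaces of polynomials and a criterion of Bonet, Wegner \cite{BW}. The sequel \cite{Wlog} on logarithmic weights relies on the same criterion for $\Pone=0$ and quotes the necessity from \cite{W}.

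\smallskip
We prove the theorem in full generality without these criteria and transfer results. The only fact about projective spectra that we quote is Vogt's general implication from $\Pone=0$ to ultrabornologicity, which \cite{W} quotes for the same step. In Section \ref{nec} we show that a failure of \wQin{} yields point evaluations defining a barrel which is not a 0-neighborhood. This treats both types of growth at once. In Section \ref{suf} we split each given function, according to its size on the circles $|z|=1-2^{-\nu}$, into a small part and a part lying in the projective limit, and we sum the small parts. Of the two norm inequalities (P1) and (P2) assumed for class $\mathcal W$, only the second is needed. We also obtain a criterion for $\Pone\A_0H=0$, for which \cite{W} has no sufficient condition in the absence of $(\Sigma)$ or $(\Sigma)^\sim$. Section \ref{spec} contains the equivalence.

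\smallskip
Several of the ideas are borrowed. Grouping the blocks $(R_{\nu+1}-R_\nu)f$ is due to Bierstedt, Bonet \cite{BB03}, who build on Lusky \cite{L}. For sequence spaces, splitting along an index set adapted to the given element is a known device; see Larcher, Wengenroth \cite[Proposition 1]{LW}, who refer to Vogt. Our summation is the Mittag-Leffler procedure behind the theorem of Palamodov and Retakh, and Section \ref{nec} is a direct version, for point evaluations, of Vogt's necessary condition. Both are presented in \cite[Chapter 3]{Wen}. Our terminology for locally convex spaces is that of \cite{MV}.

\section{Notation and preliminaries}

Let $G\subseteq\mathbb C^d$ be open. For a \emph{weight} $a$, i.e.~a continuous function $a\colon G\to\,]0,\infty[$, and $f\in H(G)$ we put $\|f\|_a:=\sup_G a|f|\in[0,\infty]$. The functions of finite norm form the Banach space $Ha(G)$. Those for which $a|f|$ vanishes at infinity on $G$ form its closed subspace $Ha_0(G)$. Throughout, $\A=(a_{N,n})_{N,n\in\N}$ consists of weights with $a_{N,n+1}\le a_{N,n}\le a_{N+1,n}$, where $\N=\{1,2,\dots\}$. We write $\|\cdot\|_{N,n}$ for the corresponding norms and set
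\begin{align*}
\A_NH(G)&:=\ind_n Ha_{N,n}(G), & AH(G)&:=\proj_N\A_NH(G),\\
(\A_N)_0H(G)&:=\ind_n H(a_{N,n})_0(G), & (AH)_0(G)&:=\proj_N(\A_N)_0H(G).
\end{align*}
The two projective spectra are denoted by $\A H$ and $\A_0H$. If $\mathcal X=(X_N)_N$ is one of them, then $\Pone\mathcal X=0$ means that for any $f_N\in X_N$, $N\in\N$, there are $g_N\in X_N$ with $g_{N+1}-g_N=f_N$ for all $N$. Vogt's theorem \cite[3.3.4]{Wen} states that \emph{the limit of a countable projective spectrum $\mathcal X$ of LB-spaces with $\Pone\mathcal X=0$ is ultrabornological}.

\smallskip
The \emph{associated growth condition} \cite{BBT} of $w=1/a$ is $\tilde w(z):=\sup\{|f(z)|\,;\,\|f\|_a\le1\}$. By definition, $w\mapsto\tilde w$ is monotone and positively homogeneous, and
\begin{equation}\label{ass}
\tilde w\le w,\qquad |f|\le\|f\|_a\,\tilde w\quad\text{for }f\in Ha(G).
\end{equation}
Let $w_{N,n}:=1/a_{N,n}$. Vogt's condition (Q) from \cite{V92} and its variants from \cite{W} consist of the quantifiers
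$$
\forall\,N\;\exists\,M\ge N,\,n\;\;\forall\,K\ge M,\,m,\,\varepsilon>0\;\;\exists\,k,\,S>0
$$
followed by the respective estimate
\begin{align*}
\mathrm{(Q)}&\colon\quad w_{M,m}\le\max(\varepsilon w_{N,n},Sw_{K,k}),\\
\Qin&\colon\quad \tilde w_{M,m}\le\max(\varepsilon\tilde w_{N,n},S\tilde w_{K,k}),\\
\Qout&\colon\quad \tilde w_{M,m}\le\big(\max(\varepsilon w_{N,n},Sw_{K,k})\big)^\sim.
\end{align*}
Dropping the quantifier over $\varepsilon$ and writing $S$ in place of $\varepsilon$ gives the weaker conditions (wQ), \wQin{} and \wQout. In each triple, either of the first two conditions implies the third, by monotonicity.

\section{Necessary conditions: Balanced domains}\label{nec}

In the \emph{balanced setting} of \cite{BBG,W}, the set $G$ is balanced, every $a\in\A$ is radial (that is, $a(\lambda z)=a(z)$ for $|\lambda|=1$), and every $Ha_0(G)$ contains the polynomials. The Ces\`aro means of the Taylor series of $f\in H(G)$ are polynomials which converge pointwise to $f$. They are averages of rotations of $f$ against the Fej\'er kernel, so their norms do not exceed $\|f\|_a$. Hence
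\begin{equation}\label{pol}
(1/a)^\sim(z)=\sup\{|p(z)|\,;\,p\text{ a polynomial},\ \|p\|_a\le1\}\ge1/\|1\|_a>0 .
\end{equation}
If $f\in Ha_0(G)$, the means converge in norm \cite[1.2]{BBG}.

\begin{thm}\label{necessary}
In the balanced setting, let $\mathcal X=(X_N)_N$ be $\A H$ or $\A_0H$, and let $X$ be its limit. Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) for the statements

\smallskip
\begin{tabular}{rlrl}
(i) & $\Pone\mathcal X=0$, & (iii) & $X$ is barrelled,\\
(ii) & $X$ is ultrabornological, & (iv) & $\A$ satisfies \wQin.
\end{tabular}
\end{thm}

\begin{proof}
The first implication is Vogt's theorem, and the second holds for every locally convex space. Suppose that $X$ is barrelled and that \wQin{} fails at $N$. We use the negated condition with $n=M$ and $S=k$. For each $M\ge N$ it gives indices $K(M)$, $m(M)$ and points $z_{M,k}\in G$, $k\in\N$, such that
\begin{equation}\label{bad}
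\tilde w_{M,m(M)}(z_{M,k})>k\,\mu_{M,k},\quad\text{where }\ \mu_{M,k}:=\max\big(\tilde w_{N,M},\tilde w_{K(M),k}\big)(z_{M,k})>0 .
\end{equation}
Consider the closed and absolutely convex set
$$
T:=\{f\in X\,;\,|f(z_{M,k})|\le\mu_{M,k}\text{ for all }M\ge N,\ k\in\N\}.
$$
Let $f\in X$ and choose $n$ with $\|f\|_{N,n}<\infty$. By \eqref{ass}, the quotients $|f(z_{M,k})|/\mu_{M,k}$ are at most $\|f\|_{N,n}$ whenever $M\ge n$. For each of the finitely many other $M$ there is $k_0$ with $\|f\|_{K(M),k_0}<\infty$, and this norm bounds the quotients with $k\ge k_0$. Only finitely many pairs $(M,k)$ remain, so $T$ absorbs $f$.

Thus $T$ is a barrel, and it contains $U\cap X$ for a 0-neighborhood $U$ in some $X_M$ with $M\ge N$. In particular, there is $\delta>0$ such that $T$ contains all polynomials $p$ with $\|p\|_{M,m(M)}\le\delta$. Now \eqref{pol} gives $\delta\,\tilde w_{M,m(M)}(z_{M,k})\le\mu_{M,k}$ for all $k$. This contradicts \eqref{bad} for $k\ge1/\delta$.
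\end{proof}

\section{Sufficient conditions: The unit disc}\label{suf}

Put $r_\nu:=1-2^{-\nu}$ and $|f|_\nu:=\max_{|z|=r_\nu}|f(z)|$. From now on $W$ is a set of radial weights on $\D$ which tend to zero at the boundary. We assume that there are linear operators $R_\nu$, $\nu\in\N$, on $H(\D)$ which are continuous for locally uniform convergence, take their values in the polynomials, and satisfy the following.
\begin{itemize}
\item[(R)] There is $c>0$ with $|R_\nu p|_\mu\le c\,|p|_\mu$ for all $\nu$, $\mu$ and all polynomials $p$. For each polynomial $p$ we have $R_\nu p=p$ if $\nu$ is large.
\item[(P2)] For each $v\in W$ there is $D(v)>0$ such that
$$
\Big\|\sum_{\nu\ge1}(R_{\nu+1}-R_\nu)p_\nu\Big\|_v\le D(v)\sup_{\nu\ge1}v(r_\nu)|p_\nu|_\nu
$$
for all sequences $(p_\nu)$ of polynomials with finitely many nonzero terms.
\end{itemize}
These requirements are contained in the definition of a set of \emph{class $\mathcal W$}, see \cite{BB03} and \cite[Section 4]{W}. (There, $R_\mu p=p$ is assumed for some $\mu$, and $R_\nu R_\mu=R_\mu$ then gives it for all $\nu>\mu$.) So everything below applies to every set of class $\mathcal W$. We do not need the remaining axioms, namely (P1), the monotonicity of the weights, and stability under minima and scalar multiples.

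\begin{lem}\label{cut}
Let $f\in Hu(\D)$ for some $u\in W$. For every $J\subseteq\N$ the series $P_Jf:=\sum_{\nu\in J}(R_{\nu+1}-R_\nu)f$ defines a holomorphic function. We have $f=R_1f+P_Jf+P_{\N\setminus J}f$ and
\begin{equation}\label{est}
\|P_Jf\|_v\le D(v)\sup_{\nu\in J}v(r_\nu)|f|_\nu\quad\text{for all }v\in W.
\end{equation}
If $v(r_\nu)|f|_\nu\to0$ along $J$, then $P_Jf\in Hv_0(\D)$.
\end{lem}

\begin{proof}
By Taylor approximation, the inequalities in (R) and (P2) extend from polynomials to $H(\D)$. For finite $J$, \eqref{est} is then (P2) with $p_\nu=f$ on $J$ and $p_\nu=0$ elsewhere. Taking $v=u$, we see that all finite subsums of the series are bounded in modulus by $D(u)\|f\|_u/u$. So the series converges absolutely at every point, $P_Jf$ is holomorphic by Vitali's theorem, and \eqref{est} passes to infinite $J$. For any polynomial $p$ and large $\nu$, (R) gives $|R_\nu f-f|_\mu\le(c+1)|f-p|_\mu$. Hence $R_\nu f\to f$, which is the asserted identity. In the last assertion, \eqref{est} applied to the tails of $J$ shows that $P_Jf$ is a $\|\cdot\|_v$-limit of polynomials.
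\end{proof}

\begin{thm}\label{big}
If $\A\subseteq W$ satisfies \Qout, then $\Pone\A H=0$.
\end{thm}

\begin{proof}
For each $N$ choose $M(N)\ge N$ and $n(N)$ according to \Qout, and put $u_N:=a_{N,n(N)}$. The sets $I_j:=\{N\,;\,M(N)\le j\}$ are finite. Let $f_j\in\A_jH(\D)$, $j\in\N$, be given. We write $f_j=b_j+h_j$ with
$$
J_j:=\{\nu\,;\,u_N(r_\nu)|f_j|_\nu\le2^{-j}\text{ for all }N\in I_j\},
$$
$$
b_j:=P_{J_j}f_j,\qquad h_j:=R_1f_j+P_{\N\setminus J_j}f_j .
$$
By \eqref{est},
\begin{equation}\label{small}
\|b_j\|_{u_N}\le2^{-j}D(u_N)\quad\text{whenever }j\ge M(N).
\end{equation}

We claim that $h_j\in AH(\D)$. Fix $K\ge j$. For $N\in I_j$ we have $f_j\in\A_{M(N)}H(\D)$, so $|f_j|\le\lambda\tilde w_{M(N),m}$ for some $m$ and $\lambda>0$. From \Qout{} with $\varepsilon=2^{-j}/\lambda$ and from \eqref{ass} we get $k$ and $S$ with
$$
|f_j|\le\max\big(2^{-j}/u_N,\;S/a_{K,k}\big).
$$
After enlarging $k$ and $S$, this holds for all $N\in I_j$ simultaneously. If $\nu\notin J_j$, then $|f_j|_\nu>2^{-j}/u_N(r_\nu)$ for some $N\in I_j$, and therefore $a_{K,k}(r_\nu)|f_j|_\nu\le S$. Since $R_1f_j$ is a polynomial, \eqref{est} yields $h_j\in Ha_{K,k}(\D)$. This proves the claim.

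Now define
\begin{equation}\label{sol}
g_N:=\sum_{j<N}h_j-\sum_{j\ge N}b_j .
\end{equation}
Every term lies in $\A_NH(\D)$, by the claim and because $b_j=f_j-h_j$. By \eqref{small}, the part of the series with $j\ge M(N)$ converges in the Banach space $Hu_N(\D)$. Hence $g_N\in\A_NH(\D)$, and $g_{N+1}-g_N=h_N+b_N=f_N$.
\end{proof}

\noindent
Theorems \ref{necessary} and \ref{big} establish the chain stated in the introduction. For o-growth it suffices to replace the constant threshold $2^{-j}$ by one which tends to zero slowly. The outcome is the holomorphic analogue of \cite[3.7]{ABB}. It contains \cite[4.3]{W}, where barrelledness is deduced from (wQ) if $W$ is also closed under finite maxima.

\begin{thm}\label{little}
For $\A\subseteq W$ the following are equivalent.

\smallskip
\begin{tabular}{rlrl}
(i) & $\A$ satisfies \wQout. & (iv) & $(AH)_0(\D)$ is barrelled.\\
(ii) & $\Pone\A_0H=0$. & (v) & $\A$ satisfies \wQin.\\
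(iii) & $(AH)_0(\D)$ is ultrabornological. & &
\end{tabular}
\end{thm}

\begin{proof}
By \ref{necessary}, only (i)$\Rightarrow$(ii) needs proof. Define $M(N)$, $u_N$ and $I_j$ as before, now using \wQout, and let $f_j\in(\A_j)_0H(\D)$. Fix $j$. For $N\in I_j$ there is $m$ with $f_j\in H(a_{M(N),m})_0(\D)$. Given $K\ge j$, condition \wQout{} and \eqref{ass} provide $k$ and $S$ such that $\|\cdot\|_u\le S\|\cdot\|_{M(N),m}$ for $u=\min(u_N,a_{K,k})$. We may take the same $k=k(K)$ for all $N\in I_j$. Approximating $f_j$ by its Ces\`aro means gives $f_j\in Hu_0(\D)$. Thus the countably many sequences
\begin{equation}\label{null}
\nu\mapsto\min(u_N,a_{K,k(K)})(r_\nu)\,|f_j|_\nu\qquad(N\in I_j,\ K\ge j)
\end{equation}
tend to zero. Choose a null sequence $0<\eta_\nu\le2^{-j}$ which eventually dominates each of them. (Enumerate them, and lower $\eta_\nu$ to $2^{-j}/i$ only once the first $i$ sequences stay below that value.) Define $b_j$ and $h_j$ as before, but with
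$$
J_j:=\{\nu\,;\,u_N(r_\nu)|f_j|_\nu\le\eta_\nu\text{ for all }N\in I_j\}.
$$
By \ref{cut}, we have \eqref{small} and $b_j\in H(u_N)_0(\D)$ for $N\in I_j$. Fix $K\ge j$. For large $\nu$, the terms \eqref{null} are at most $\eta_\nu$ for all $N\in I_j$. If moreover $\nu\notin J_j$, this forces $a_{K,k(K)}(r_\nu)|f_j|_\nu\le\eta_\nu$. So $h_j\in H(a_{K,k(K)})_0(\D)$ by \ref{cut}, and hence $h_j\in(AH)_0(\D)$. All terms of \eqref{sol} now lie in $(\A_N)_0H(\D)$, and the tail converges in $H(u_N)_0(\D)$. Therefore $g_N\in(\A_N)_0H(\D)$ and $g_{N+1}-g_N=f_N$.
\end{proof}

\section{Additional assumptions on the weights}\label{spec}

Condition $(\Sigma)$ of Bierstedt, Bonet \cite{BB94} reads
$$
\forall\,N\;\exists\,K\ge N\;\forall\,k\;\exists\,n\ge k\colon\quad w_{K,k}/w_{N,n}\text{ vanishes at infinity}.
$$
Condition $(\Sigma)^\sim$ is the same statement for $\tilde w_{K,k}/\tilde w_{N,n}$. A weight $a=1/w$ is \emph{essential} if $w\le C\tilde w$ for some $C>0$. We now obtain the characterization \cite[6.2]{W}. Each statement with a subscript $(0)$ may be read with or without the subscript.

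\begin{thm}\label{equiv}
Let $\A\subseteq W$. Under $(\Sigma)^\sim$, statements (ii)--(viii) below are equivalent. If $(\Sigma)$ holds and all $a_{N,n}$ are essential, then (i)--(ix) are equivalent.

\smallskip
\begin{tabular}{rlrl}
(i) & $\A$ satisfies $\mathrm{(Q)}$. & (vi) & $(AH)_{(0)}(\D)$ is barrelled.\\
(ii) & $\A$ satisfies \Qin. & (vii) & $\A$ satisfies \wQout.\\
(iii) & $\A$ satisfies \Qout. & (viii) & $\A$ satisfies \wQin.\\
(iv) & $\Pone\A_{(0)}H=0$. & (ix) & $\A$ satisfies $\mathrm{(wQ)}$.\\
(v) & $(AH)_{(0)}(\D)$ is ultrabornological. & &
\end{tabular}
\end{thm}

\begin{proof}
For both types of growth, \ref{necessary}, \ref{big} and \ref{little} give
$$
\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}\Rightarrow\text{(vi)}\Rightarrow\text{(viii)}\Leftrightarrow\text{(vii)}.
$$
We prove (viii)$\Rightarrow$(ii), cf.~\cite[5.2]{BB94}. Given $N$, take $M_0$ and $n$ from \wQin, and take $M\ge M_0$ from $(\Sigma)^\sim$ applied to $M_0$. Let $K\ge M$, $m$ and $\varepsilon$ be given. There is $m_0$ such that $\tilde w_{M,m}/\tilde w_{M_0,m_0}$ vanishes at infinity, and there are $k$, $S_0$ with $\tilde w_{M_0,m_0}\le S_0\max(\tilde w_{N,n},\tilde w_{K,k})$. Hence $\tilde w_{M,m}\le\varepsilon\max(\tilde w_{N,n},\tilde w_{K,k})$ outside a compact set. On that set, $\tilde w_{M,m}\le S\tilde w_{K,k}$ for some $S\ge\varepsilon$, by \eqref{ass} and \eqref{pol}. This is \Qin.

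For essential weights, passing between $w_{N,n}$ and $\tilde w_{N,n}$ costs a constant which depends only on $(N,n)$. Since $\varepsilon$ is quantified after $N,n,M,m$, these constants are absorbed by $\varepsilon$ and $S$. So $(\Sigma)$, (Q) and (wQ) are equivalent to $(\Sigma)^\sim$, \Qin{} and \wQin, respectively.
\end{proof}

\noindent
This completes the proof of Wegner's theorem. For the reader's convenience we add its consequence \cite[6.3]{W} on interchanging the two limits. Here we follow the argument of \cite[Section 5]{W}. Put $\mathcal VH(\D):=\ind_n\proj_NHa_{N,n}(\D)$. Condition (B) is
$$
\forall\,(n(N))_{N}\;\exists\,m\;\forall\,M\;\exists\,L,\,C>0\colon\quad w_{M,m}\ge C^{-1}\min_{N\le L}w_{N,n(N)},
$$
and $\mathrm{(B)}^\sim$ arises by applying $\sim$ to both sides. The two coincide if $W$ consists of essential weights and is closed under finite maxima.

\begin{cor}
Let $\A\subseteq W$ satisfy $(\Sigma)^\sim$. Then $AH(\D)=(AH)_0(\D)$ as locally convex spaces. This space equals $\mathcal VH(\D)$ algebraically and topologically if and only if $\mathrm{(B)}^\sim$ and the equivalent statements (ii)--(viii) of \ref{equiv} hold.
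\end{cor}

\begin{proof}
With indices as in $(\Sigma)^\sim$, the estimate $a_{N,n}|f|\le\|f\|_{K,k}\,\tilde w_{K,k}/\tilde w_{N,n}$ embeds $Ha_{K,k}(\D)$ continuously into $H(a_{N,n})_0(\D)$. This proves the first assertion.

By \eqref{ass} and \eqref{pol}, the estimate in $\mathrm{(B)}^\sim$ means that $\|f\|_{M,m}\le C\max_{N\le L}\|f\|_{N,n(N)}$ for all polynomials $f$, or equivalently for all $f\in H(\D)$. So $\mathrm{(B)}^\sim$ makes the continuous inclusion $\mathcal VH(\D)\to AH(\D)$ surjective. A continuous linear surjection from an LF-space onto an ultrabornological space is open \cite[24.30]{MV}, which proves sufficiency. Conversely, if the spaces coincide, then $AH(\D)$ is an LF-space and thus ultrabornological. Moreover, a continuous linear map from a Fr\'echet space into an LF-space factors continuously through a step \cite[24.33]{MV}. Applied to the inclusion of $\bigcap_NHa_{N,n(N)}(\D)$, this gives $\mathrm{(B)}^\sim$.
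\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABB} S.~Agethen, K.~D.~Bierstedt, J.~Bonet, Projective limits of weighted (LB)-spaces of continuous functions, Arch. Math. (Basel) 92 (2009), 384--398.

\bibitem{BB94} K.~D.~Bierstedt, J.~Bonet, Weighted (LF)-spaces of continuous functions, Math. Nachr. 165 (1994), 25--48.

\bibitem{BB03} K.~D.~Bierstedt, J.~Bonet, Projective description of weighted (LF)-spaces of holomorphic functions on the disc, Proc. Edinb. Math. Soc. 46 (2003), 435--450.

\bibitem{BBG} K.~D.~Bierstedt, J.~Bonet, A.~Galbis, Weighted spaces of holomorphic functions on balanced domains, Michigan Math. J. 40 (1993), 271--297.

\bibitem{BBT} K.~D.~Bierstedt, J.~Bonet, J.~Taskinen, Associated weights and spaces of holomorphic functions, Studia Math. 127 (1998), 137--168.

\bibitem{BW} J.~Bonet, S.-A.~Wegner, Bornological projective limits of inductive limits of normed spaces, arXiv:1406.7165.

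\bibitem{BV} R.~W.~Braun, D.~Vogt, A sufficient condition for $\Pone=0$, Michigan Math. J. 44 (1997), 149--156.

\bibitem{FW} L.~Frerick, J.~Wengenroth, A sufficient condition for vanishing of the derived projective limit functor, Arch. Math. (Basel) 67 (1996), 296--301.

\bibitem{LW} J.~Larcher, J.~Wengenroth, A new proof for the bornologicity of the space of slowly increasing functions, arXiv:1406.0411.

\bibitem{L} W.~Lusky, On weighted spaces of harmonic and holomorphic functions, J. London Math. Soc. 51 (1995), 309--320.

\bibitem{MV} R.~Meise, D.~Vogt, Introduction to Functional Analysis, Clarendon Press, Oxford, 1997.

\bibitem{V89} D.~Vogt, Topics on projective spectra of (LB)-spaces, in: Advances in the Theory of Fr\'echet Spaces, Kluwer, Dordrecht, 1989, 11--27.

\bibitem{V92} D.~Vogt, Regularity properties of (LF)-spaces, in: Progress in Functional Analysis, North-Holland Math. Stud. 170, 1992, 57--84.

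\bibitem{W} S.-A.~Wegner, Projective limits of weighted LB-spaces of holomorphic functions, arXiv:1406.6931.

\bibitem{Wlog} S.-A.~Wegner, PLB-spaces of holomorphic functions with logarithmic growth conditions, arXiv:1406.6904.

\bibitem{Wen} J.~Wengenroth, Derived Functors in Functional Analysis, Lecture Notes in Math. 1810, Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
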